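\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\VOL}{vol}
\DeclareMathOperator{\DIAG}{diag}
\DeclareMathOperator{\SUPP}{supp}
\DeclareMathOperator{\INT}{int}
\DeclareMathOperator{\CONV}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}(n)}

\begin{document}

\title[Universal non-uniqueness]{Universal non-uniqueness of solutions to the dual $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
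Call a measure universal if its solutions to the dual $L_p$-Minkowski problem approximate every convex body up to a linear transformation. We prove that universal measures exist if and only if $p<\min\{0,q-1\}$, and that in this range the measure of a typical convex body is universal. For the $L_p$-Minkowski problem we find the exact integrability of universal densities. We also show that for all $p<\min\{1,q\}$, smooth positive data can have arbitrarily many solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $p,q\in\R$. We study the number and the shapes of the solutions to the Monge-Amp\`ere equation
\begin{equation}\label{pq}
h^{1-p}|\overline\nabla h|^{q-n}\det(\nabla^2h+hI)=f\quad\text{on }\uS,
\end{equation}
where $h>0$ is the support function of a convex body in $\R^n$ and $\overline\nabla h(u)=\nabla h(u)+h(u)u$. To state its weak form, let $\K$ be the space of convex bodies containing the origin in their interiors. For $K\in\K$ with Gauss map $\nu_K$, put
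\begin{equation}\label{mu}
\mu_K(\omega)=\int_{\nu_K^{-1}(\omega)}(x\cdot\nu_K(x))^{1-p}\,|x|^{q-n}\dd\mathcal H^{n-1}(x),\qquad\omega\subset\uS .
\end{equation}
Up to the factor $n$, this is the $(p,q)$-th dual curvature measure of Lutwak, Yang and Zhang \cite{LYZ}. Given a measure $\mu$, the \emph{dual $L_p$-Minkowski problem} asks for $K\in\K$ with $\mu_K=\mu$. We call such a $K$ a \emph{solution for $\mu$}. Equation \eqref{pq} is the case $\dd\mu=f\dd u$. For $q=n$ this is the $L_p$-Minkowski problem \cite{Lut}, and for $p=0$ it is the dual Minkowski problem \cite{HLYZ}.

The solution of \eqref{pq} is unique when $p>q$, and unique up to dilation when $p=q$ \cite{HZ,CL}. When $q=n$ and $p\geq1$ it is unique up to the obvious invariances \cite{Lut}. For $q=n$ and $0<p<1$, uniqueness among origin-symmetric bodies follows from the logarithmic Brunn-Minkowski inequality \cite{BLYZ}, a proof of which has recently been given in \cite{OAI}.

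In the other direction, Jian, Lu and Wang \cite{JLW} found data with two solutions for $q=n$ and $-n<p<0$. Li, Liu and Lu \cite{LLL} extended this to $q>0$ and $p<\min\{0,q-1\}$, with an $f$ that has zeros in part of this range. For $q=n$ there are also examples with two solutions when $0\leq p<1$ \cite{CLZ1,CLZ2}, with any finite number of solutions for certain negative $p$ \cite{HLW}, and with infinitely many when $p=-n$ \cite{Li}. Very recently, examples with arbitrarily many solutions were found for $n=q=2$, $p=0$ \cite{HM}. Further non-uniqueness results are in \cite{CCL,DLL,Mil,XY}. These works leave open whether non-uniqueness is the exception or the rule at fixed exponents, and how different two bodies with the same measure can be.

We show that in the range of \cite{LLL} a typical measure carries no information about the linear shape of its solutions, and that this range is exact. Give $\K$ the Hausdorff metric $d_H$, and give the space $\M$ of finite Borel measures on $\uS$ the weak topology. Both are Baire spaces. We say that \emph{most} elements have a property if it holds on a countable intersection of open dense sets.

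\begin{definition}
A measure $\mu\in\M$ is \emph{universal} if the set
\[
\{AK:\ A\in\GL,\ K\in\K,\ \mu_K=\mu\}
\]
is dense in $\K$. A density $f$ is universal if $f\dd u$ is.
\end{definition}

In particular, a universal measure has infinitely many solutions, no two of which are linear images of each other.

\begin{theorem}\label{thm1}
\textup{(1)} If $p<\min\{0,q-1\}$, then most measures $\mu\in\M$ are universal, and $\mu_K$ is universal for most convex bodies $K\in\K$.

\textup{(2)} If $p\geq\min\{0,q-1\}$, then no measure is universal.
\end{theorem}

For smooth positive data we obtain the following, the first part of which holds in a larger range.

\begin{theorem}\label{thm2}
Let $N$ be a positive integer.

\textup{(1)} If $p<\min\{1,q\}$, there is a positive $f\in C^\infty(\uS)$ for which \eqref{pq} has at least $N$ smooth solutions, no two of them related by an orthogonal transformation.

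\textup{(2)} Let $p<\min\{0,q-1\}$, $L_1,\dots,L_N\in\K$ and $\epsilon>0$. Every non-empty open subset of $\M$ contains a positive $f\in C^\infty(\uS)$ with smooth solutions $K_1,\dots,K_N$ such that $d_H(A_iK_i,L_i)<\epsilon$ for some $A_i\in\GL$.
\end{theorem}

Part (1) covers all $p<0<q$, the dual Minkowski problem for all $q>0$, and the $L_p$-Minkowski problem for all $p<1$. Thus for $q\leq1$, and for $q=n$, the number of solutions is unbounded at every exponent not covered by the classical uniqueness theorems. We do not treat multiplicity for $1\leq p<q$.

For the $L_p$-Minkowski problem, universality persists in much stronger topologies.

\begin{theorem}\label{thm3}
Let $q=n$, $p<0$ and $1\leq s<\infty$.

\textup{(1)} If $s(1+p)<1$, then most non-negative $f\in L^s(\uS)$ are universal. If $s(1+p)\geq1$, then none is.

\textup{(2)} For each integer $0\leq k<-p-1$, there is a universal $f\in C^k(\uS)$ that is positive off an equator.
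\end{theorem}

Theorems \ref{thm1} and \ref{thm3}, and part (2) of Theorem \ref{thm2}, also hold in the \emph{even setting}, in which all bodies are origin-symmetric and all measures are even. So the uniqueness in the even $L_p$-Minkowski problem for $0<p<1$ breaks down completely at each $p<0$. Most origin-symmetric bodies then share their $L_p$ surface area measure with bodies arbitrarily close, in the Banach-Mazur distance, to any given origin-symmetric body.

The proofs rest on a local existence theorem that needs no a priori estimates and places no subcriticality condition on the exponents.

\begin{theorem}\label{thm4}
Let $p\neq1$ and $p\neq q$. There is a dense set of polytopes $P\in\K$ with the following property: for every neighbourhood $\U$ of $P$, all measures in some weak neighbourhood of $\mu_P$ have a solution in $\U$. The same holds in the even setting.
\end{theorem}

Theorem \ref{thm4} says that a solution of this kind survives small changes of the measure. We can therefore create solutions one at a time, each by a change too small to destroy the earlier ones. The idea of producing a second solution by a degenerating linear map comes from \cite{JLW,LLL}, and that of moving the origin towards the boundary comes from \cite{CLZ1,CLZ2}. Finite-dimensional topological methods were applied to the discrete dual Minkowski problem in \cite{Mon}. In \cite{JLW,LLL} the second solution is distinguished from a maximiser of a functional, which yields two solutions. We use no variational principle.

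Section \ref{s2} collects basic facts. In Section \ref{s3} we prove Theorem \ref{thm4} and a lemma on prescribing small facets. Section \ref{s4} contains the proofs of Theorems \ref{thm1}(1) and \ref{thm2}, and Section \ref{s5} those of Theorems \ref{thm1}(2) and \ref{thm3}.

\section{Preliminaries}\label{s2}

Our reference for convex bodies is \cite{Sch}. For $K\in\K$, let $h_K$ and $\rho_K$ be its support and radial functions, and put $R(K)=\max h_K$ and $r(K)=\min h_K$. We write $u=(u',u_n)$, $|\mu|=\mu(\uS)$ and $\mu(u)=\mu(\{u\})$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. Let $\Phi:\K\to\M$ be the map $\Phi(K)=\mu_K$.

The measure $\mu_K$ has the same null sets as the surface area measure $S_K$. Hence it is not concentrated on a great subsphere. Moreover, it has finite support exactly when $K$ is a polytope, and the support is then the set of facet normals. From \eqref{mu},
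\begin{equation}\label{hom}
\mu_{\lambda K}=\lambda^{q-p}\mu_K,\qquad\int_{\uS}h_K^p\dd\mu_K=\int_{\uS}\rho_K^q\dd v .
\end{equation}
Let $V_K=\frac1nh_KS_K$ be the cone-volume measure, whose total mass is $\VOL(K)$. For $A\in\GL$,
\begin{equation}\label{cov}
V_{AK}(\omega)=|\det A|\;V_K\bigl(\{A^Tu/|A^Tu|:u\in\omega\}\bigr).
\end{equation}
If $h_K\geq\kappa R(K)$ on $\omega$, then $\kappa R(K)\leq x\cdot\nu_K(x)\leq|x|\leq R(K)$ on $\nu_K^{-1}(\omega)$. Therefore
\begin{equation}\label{far}
\mu_K(\omega)\asymp R(K)^{q-p-n}\,V_K(\omega),
\end{equation}
with constants depending only on $n,p,q,\kappa$.

We use two known results.

\begin{lemma}\label{lem0}
\textup{(1)} The maps $K\mapsto\mu_K$ and $K\mapsto V_K$ are weakly continuous on $\K$.

\textup{(2)} If $K\in\K$ and $\dd\mu_K=f\dd u$ with $0<f\in C^\infty(\uS)$, then $h_K$ is a smooth solution of \eqref{pq}.
\end{lemma}

Part (1) is \cite[Lemma 3.6]{HLYZ}. Part (2) follows from Caffarelli's regularity theory and Schauder estimates; see \cite[Theorem 1.5]{BF}. By (1), if the facet normals of a family of polytopes lie in a fixed finite set, then $\mu_K$ depends continuously on $K$ in total variation.

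In the even setting, every body, measure, set of normals and vector of support numbers below is to be taken symmetric. We point out the two places where this needs a comment.

\section{The existence of solutions}\label{s3}

Let $P\in\K$ be a simple polytope with facet normals $u_1,\dots,u_m$ and support numbers $h^0\in\R^m$. For $h\in(0,\infty)^m$, put $P_h=\{x:x\cdot u_i\leq h_i\text{ for all }i\}$. For $h$ near $h^0$, this polytope has the same combinatorial type as $P$, and its vertices depend linearly on $h$.

Let $w$ be a smooth positive function on $\R^n$ that equals $|x|^{q-n}$ outside a small ball in the interior of $P$. Then $E(h)=\int_{P_h}w\dd x$ is smooth near $h^0$. Its derivative $a_i=\partial E/\partial h_i$ is the integral of $|x|^{q-n}$ over the $i$-th facet, so $\mu_{P_h}(u_i)=h_i^{1-p}a_i$. The Jacobian matrix of the map
\begin{equation}\label{mass}
h\mapsto\bigl(\mu_{P_h}(u_1),\dots,\mu_{P_h}(u_m)\bigr)
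\end{equation}
is therefore $\DIAG(h_i^{1-p})\,H$, where
\begin{equation}\label{H}
H=D^2E+(1-p)\DIAG(a_i/h_i).
\end{equation}
We call $P$ \emph{non-degenerate} if it is simple and $H$ is invertible at $h^0$.

\begin{lemma}\label{lem1}
Let $p\neq1$ and $p\neq q$. Let $Q\in\K$ be a polytope whose facet normals lie in an open set $U\subset\uS$. Then there are non-degenerate polytopes $P_k\to Q$, with facet normals in $U$, such that $\mu_{P_k}\to\mu_Q$ in total variation.
\end{lemma}

We postpone the proof and first deduce the existence theorem.

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
By Lemma \ref{lem1}, it suffices to show that every non-degenerate polytope $P$ has the stated property. Let $\Sigma_0$ be its set of facet normals, and let $\mu_0=\mu_P$.

Any solution $K$ for $\mu_0$ equals $P_h$ with $h=h_K|_{\Sigma_0}$, and the map \eqref{mass} is injective near $h^0$. So we can choose $\varrho>0$ such that
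\[
\mathcal N=\{K:d_H(K,P)\leq\varrho\}
\]
is a compact subset of $\U$ in which $P$ is the only solution for $\mu_0$. The compact set $\Phi(\{K:d_H(K,P)=\varrho\})$ does not contain $\mu_0$, so it is disjoint from some convex open neighbourhood $\OO$ of $\mu_0$. We claim that $\OO\subset\Phi(\mathcal N)$. Since $\Phi(\mathcal N)$ is compact, it is enough to treat $\mu_1\in\OO$ with finite support.

Let $\Sigma=\Sigma_0\cup\SUPP\mu_1$ and $\mu_t=(1-t)\mu_0+t\mu_1\in\OO$. For $g\in(0,\infty)^\Sigma$, put
\[
K_g=\{x:x\cdot u\leq g_u\text{ for all }u\in\Sigma\}.
\]
Fix $M>\max_{K\in\mathcal N}R(K)$, and let
\[
\Omega=\{g:\ d_H(K_g,P)<\varrho,\ g_u<M\text{ for all }u\in\Sigma\}.
\]
This set is open, and its closure is a compact subset of $(0,\infty)^\Sigma$. Define continuous maps $F^t:\overline\Omega\to\R^\Sigma$ by
\[
F^t_u(g)=\mu_{K_g}(u)-\mu_t(u)-\bigl(g_u-h_{K_g}(u)\bigr).
\]
Always $g_u\geq h_{K_g}(u)$. If the inequality is strict, then $\mu_{K_g}(u)=0$ and so $F^t_u(g)<0$. Thus a zero of $F^t$ satisfies $g=h_{K_g}|_\Sigma$ and $\mu_{K_g}=\mu_t$. By the choice of $M$ and $\OO$, it does not lie on $\partial\Omega$. Hence the Brouwer degrees of $F^0$ and $F^1$ on $\Omega$ agree.

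To compute the degree, let $g'=g|_{\Sigma_0}$ and define
\[
G_u(g)=\begin{cases}\mu_{P_{g'}}(u)-\mu_0(u),&u\in\Sigma_0,\\ h_{P_{g'}}(u)-g_u,&u\in\Sigma\setminus\Sigma_0.\end{cases}
\]
Suppose that $(1-t)F^0(g)+tG(g)=0$ for some $g\in\overline\Omega$ and $t\in[0,1]$. If some $u\in\Sigma\setminus\Sigma_0$ were a facet normal of $K_g$, then $F^0_u(g)>0$. Also $G_u(g)>0$, because $K_g\subset P_{g'}$ and $u$ is not a facet normal of $P_{g'}$. This is impossible, so $K_g=P_{g'}$.

For $u\notin\Sigma_0$, the equation now gives $g_u=h_{K_g}(u)$. For $u\in\Sigma_0$, it reads
\[
\mu_{K_g}(u)-\mu_0(u)=(1-t)\bigl(g_u-h_{K_g}(u)\bigr)\geq0.
\]
So $u$ is a facet normal of $K_g$, and both sides vanish. Therefore $K_g=P$ and $g=h_P|_\Sigma$, which is a point of $\Omega$.

It follows that $\deg F^0=\deg G$, and that $h_P|_\Sigma$ is the only zero of $G$. Near this zero $G$ is a homeomorphism, by its triangular form and the non-degeneracy of $P$. In the even setting this remains true, since $H$ commutes with the antipodal map and so is invertible on even vectors. Hence $\deg F^1=\pm1$, and $\mu_1\in\Phi(\mathcal N)$.
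\end{proof}

It remains to prove Lemma \ref{lem1}. The point is that cutting off the vertices perturbs $H$ with a definite sign.

\begin{proof}[Proof of Lemma \ref{lem1}]
We make two successive perturbations. In each, the facet normals stay in a fixed finite set, which gives the convergence in total variation.

If $n+1$ facet hyperplanes have a common point, their support numbers satisfy a non-trivial linear relation determined by the normals. So a generic small change of the support numbers makes $Q$ simple. This also works in the even setting, because opposite facet hyperplanes never meet. We may thus assume that $Q$ is simple, and use the notation $u_i,h_i,a_i,E,H$ for it. Since $a_i$ is homogeneous of degree $q-1$ in $h$,
\begin{equation}\label{Hh}
Hh=(q-p)a\neq0.
\end{equation}

For each vertex $v$, choose a unit vector $u_v=\sum_ic_{vi}u_i\in U$, where $c_{vi}>0$ if the $i$-th facet contains $v$ and $c_{vi}=0$ otherwise. This is possible by taking one coefficient much larger than the others. Cut off $v$ by the half-space $\{x\cdot u_v\leq h_v\}$, where
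\[
h_v=\sum_ic_{vi}h_i-t_v
\]
and $t_v>0$ is small. The result is a simple polytope, and $(h_i,t_v)$ are linear coordinates for its support numbers. The piece removed at $v$ is $v(h)+t_v\Delta_v$ for a fixed simplex $\Delta_v$. So the function $E$ of the new polytope is
\[
\widetilde E=E(h)-\sum_vt_v^n\,b_v(h,t_v),\qquad b_v(h,t)=\int_{\Delta_v}w(v(h)+ty)\dd y.
\]
Take $t_v=t$ for all $v$, and write $b_v=b_v(h,0)>0$. The derivatives of $\widetilde E$ with respect to the support numbers are
\[
\tilde a_v=nb_vt^{n-1}+O(t^n),\qquad\tilde a_i=a_i-\sum_vc_{vi}\tilde a_v+O(t^n).
\]
On a variation $(\eta_i,\tau_v)$ of $(h_i,t_v)$, the quadratic form \eqref{H} of the new polytope is
\[
D^2\widetilde E[\eta,\tau]+(1-p)\Bigl[\sum_i\frac{\tilde a_i\eta_i^2}{h_i}+\sum_v\frac{\tilde a_v}{h_v}\Bigl(\sum_ic_{vi}\eta_i-\tau_v\Bigr)^2\Bigr].
\]
Its $\tau\tau$-block is $-n(n-1)t^{n-2}\DIAG(b_v)+O(t^{n-1})$, which is invertible for small $t$. Its $\eta\tau$-block is $O(t^{n-1})$. The Schur complement of the $\tau\tau$-block therefore differs from the $\eta\eta$-block by $O(t^n)$, and equals
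\begin{equation}\label{schur}
H-(1-p)t^{n-1}B+O(t^n),
\end{equation}
where
\[
B[\eta]=n\sum_vb_v\Bigl(\sum_i\frac{c_{vi}\eta_i^2}{h_i}-\frac{(\sum_ic_{vi}\eta_i)^2}{\sum_ic_{vi}h_i}\Bigr).
\]
By the Cauchy-Schwarz inequality, $B[\eta]\geq0$, with equality only if $\eta_i/h_i$ is the same for any two facets with a common vertex. Since the boundary of $Q$ is connected, this means $\eta\in\R h$. By \eqref{Hh}, $B$ is thus positive definite on $\ker H$.

Decompose $\R^m=\ker H\oplus(\ker H)^\perp$. For small $t$, the block of \eqref{schur} on $(\ker H)^\perp$ is invertible, and its Schur complement is $-(1-p)t^{n-1}B|_{\ker H}+O(t^n)$. As $p\neq1$, the matrix \eqref{schur} is invertible for all small $t>0$.
\end{proof}

The next lemma places a prescribed measure on new facets of a polytope without much changing its shape.

\begin{lemma}\label{lem2}
For $\kappa,\delta\in(0,1)$ there is $c_0=c_0(n,p,q,\kappa,\delta)>0$ with the following property. Let $Q\in\K$ be a polytope, and let $\sigma$ be a measure with finite support $\Sigma$. Assume that $\Sigma$ contains no facet normal of $Q$, and that $h_Q\geq\kappa R(Q)$ on $\Sigma$. For $g$ in the box $\mathcal B=\prod_{u\in\Sigma}[(1-\delta)h_Q(u),h_Q(u)]$, put
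\[
Q_g=\{x\in Q:x\cdot u\leq g_u\text{ for all }u\in\Sigma\},
\]
so that $(1-\delta)Q\subset Q_g\subset Q$. If $\tau:\mathcal B\to[0,\infty)$ is continuous and
\begin{equation}\label{small}
|\sigma|\max\tau<c_0R(Q)^{q-p-n}\VOL(Q),
\end{equation}
then $\mu_{Q_g}|_\Sigma=\tau(g)\sigma$ for some $g\in\mathcal B$.
\end{lemma}

\begin{proof}
Let $F_u(g)=\mu_{Q_g}(u)-\tau(g)\sigma(u)$, and let $\Pi$ be the nearest point projection onto $\mathcal B$. By Brouwer's theorem, $g\mapsto\Pi(g+F(g))$ has a fixed point $g$. There $F_u=0$ if $g_u$ is interior to its interval, $F_u\leq0$ at the lower end, and $F_u\geq0$ at the upper end. At the upper end $\mu_{Q_g}(u)=0$, so in fact $F_u=0$. In particular,
\begin{equation}\label{up}
\mu_{Q_g}(\Sigma)\leq\tau(g)|\sigma|,
\end{equation}
and it only remains to exclude the lower end.

Suppose that $g_u=(1-\delta)h_Q(u)$. Choose $y\in Q$ with $y\cdot u=h_Q(u)$, and let $\theta=\delta\kappa/2$. On $(1-\theta)y+\theta Q$ we have $x\cdot u\geq h_Q(u)-2\theta R(Q)\geq g_u$. Hence $\VOL(Q\setminus Q_g)\geq\theta^n\VOL(Q)$.

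On the other hand, for $z\in Q\setminus Q_g$ the segment $[0,z]$ leaves $Q_g$ at an interior point of $Q$, hence through a facet with normal in $\Sigma$. Since $(1-\delta)z\in Q_g$, the point $(1-\delta)z$ lies in the cone over that facet. Therefore
\[
V_{Q_g}(\Sigma)\geq(1-\delta)^n\theta^n\VOL(Q).
\]
By \eqref{far}, $\mu_{Q_g}(\Sigma)\geq c_0R(Q)^{q-p-n}\VOL(Q)$ for a suitable $c_0>0$. This contradicts \eqref{small} and \eqref{up}.
\end{proof}

\section{The non-uniqueness of solutions}\label{s4}

For a non-empty open set $\U\subset\K$, let
\[
\U^*=\{AK:A\in\GL,\ K\in\U\},\qquad\OO(\U)=\INT\Phi(\U^*).
\]
The set $\U^*$ is open. Every measure in $\OO(\U)$ has a solution that is a linear image of a body in $\U$.

\begin{lemma}\label{lem3}
If $p<\min\{0,q-1\}$, then $\OO(\U)$ is dense in $\M$.
\end{lemma}

\begin{proof}
Let $\OO\subset\M$ be open and non-empty. Choose a finitely supported $\sigma\in\OO$ whose support $\Sigma$ avoids $\pm e_n$. Choose a polytope $L\in\U$ with no facet normal in $e_n^\perp$, and $\delta\in(0,1)$ such that $\U$ contains every convex body between $(1-\delta)L$ and $L$. For $\lambda>0$ and small $\epsilon>0$, let
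\[
Q=\lambda\DIAG(1,\dots,1,\epsilon)L .
\]
The constants below are independent of $\lambda$ and $\epsilon$. We have
\[
R(Q)\asymp\lambda,\qquad\VOL(Q)\asymp\lambda^n\epsilon,\qquad\rho_Q(v)\asymp\frac{\lambda\epsilon}{\epsilon+|v_n|},
\]
and $h_Q\asymp\lambda$ on $\Sigma$. A facet normal $\xi$ of $L$ becomes the facet normal of $Q$ in the direction $(\xi',\xi_n/\epsilon)$. These directions tend to $\pm e_n$ as $\epsilon\to0$, so they avoid $\Sigma$. The corresponding support numbers are at most $C\lambda\epsilon$.

Define $\lambda$ by $\lambda^{q-p}\epsilon=\Lambda$, where $\Lambda$ is a constant so large that \eqref{small} holds with $\tau\equiv1$. Lemma \ref{lem2} gives a polytope $K$ with
\[
(1-\delta)Q\subset K\subset Q,\qquad\mu_K=\sigma+\beta,
\]
where $\beta$ is carried by the facet normals of $Q$. In particular $K\in\U^*$. Since $p<0$, \eqref{hom} yields
\begin{align*}
|\beta|&\leq C(\lambda\epsilon)^{-p}\int_{\uS}\rho_K^q\dd v
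\leq C(\lambda\epsilon)^{q-p}\int_{\uS}(\epsilon+|v_n|)^{-q}\dd v\\
&\leq C\Lambda\,\epsilon^{\min\{0,q-1\}-p}\,|\log\epsilon|.
\end{align*}
This tends to $0$ with $\epsilon$, so $\mu_K\in\OO$ for small $\epsilon$.

The open set $\U^*\cap\Phi^{-1}(\OO)$ is thus non-empty, and it contains a polytope $P$ as in Theorem \ref{thm4}. Then $\mu_P\in\OO\cap\OO(\U)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(1)}]
Let $\{\U_k\}$ be a countable base of non-empty open sets of $\K$. Every measure in $\bigcap_k\OO(\U_k)$ is universal, and each $\OO(\U_k)$ is open and dense by Lemma \ref{lem3}. This proves the first assertion.

Each $\Phi^{-1}(\OO(\U_k))$ is open. It is also dense, because by Theorem \ref{thm4} the image of any non-empty open subset of $\K$ has interior points, and so meets $\OO(\U_k)$. This proves the second assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
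Positive smooth densities are dense in $\M$, and their solutions are smooth by Lemma \ref{lem0}. So in each part it suffices to find a suitable non-empty open set of measures. For part (2), let $\U_i$ be the $\epsilon$-neighbourhood of $L_i$. Then $\bigcap_{i\leq N}\OO(\U_i)$ is open and dense by Lemma \ref{lem3}.

For part (1), we replace flat polytopes by simplices with the origin near a vertex. Let $e=e_n$, and let $\Delta\subset\R^{n-1}$ be a simplex with the origin in its interior. For $j\geq1$, put
\[
T_j=\CONV\bigl(\{0\}\cup(j\Delta\times\{1\})\bigr),\qquad\ell_j(u)=u_n+jh_\Delta(u').
\]
Then $h_{T_j}=\max\{0,\ell_j\}$. The facet normals of $T_j$ are $e$ and $n$ \emph{lateral} normals, at which $\ell_j=0<\ell_{j+1}$. Choose $\kappa\in(0,1)$ so that the open set $U_j=\{\ell_{j+1}>\kappa\}$ contains all facet normals of $T_j$, for $1\leq j\leq N$. Note that $e\in U_0\subset U_1\subset\cdots$.

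Let $\theta>0$ be a small constant depending only on $n,p,q,N,\Delta,\kappa$. For $j=0,\dots,N$, we construct a finitely supported measure $\mu_j$, an open set $\OO_j\ni\mu_j$, and a number $\gamma_j$ such that:
\begin{enumerate}
\item[(a)] $\SUPP\mu_j\subset U_j$ and $\mu_j(\uS\setminus\{e\})<\theta\mu_j(e)$;
\item[(b)] every $\mu\in\OO_j$ has $j$ solutions whose ratios $R(K)/r(K)$ are distinct and less than $\gamma_j$.
\end{enumerate}
The ratio is invariant under orthogonal transformations, so the case $j=N$ proves the theorem. Start with $\mu_0=\delta_e$, $\OO_0=\M$ and $\gamma_0=1$.

Given these data for some $j<N$, write $\mu_j=a(\delta_e+\sigma)$, where $|\sigma|<\theta$ and $\Sigma=\SUPP\sigma$ does not contain $e$. For $0<t<\kappa/2$, let $Q=T_{j+1}-te\in\K$. Then $h_Q\geq\kappa/2$ on $U_j$, the set $\Sigma$ contains no facet normal of $Q$, and $R(Q)\asymp\VOL(Q)\asymp1$ uniformly in $t$.

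We apply Lemma \ref{lem2} with $\delta=1/2$ and $\tau(g)=\mu_{Q_g}(e)$. Since $\tau\leq\mu_Q(e)\leq C$, condition \eqref{small} holds if $\theta$ is small enough. We obtain a polytope $K$ and a number $\tau\geq0$ with
\[
\tfrac12Q\subset K\subset Q,\qquad\mu_K=\tau(\delta_e+\sigma)+\beta,
\]
where $\beta$ is carried by the lateral normals of $T_{j+1}$. The lateral facets of $Q$ lie in hyperplanes at distance $\asymp t$ from the origin. By \eqref{mu},
\[
|\beta|\leq Ct^{1-p}\int_0^C(t+\zeta)^{q-n}\zeta^{n-2}\dd\zeta\leq Ct^{\min\{1,q\}-p}\,|\log t|,
\]
which tends to $0$ with $t$. The lateral facets of $K$ have cone volume $O(t)$, so $V_K(\Sigma\cup\{e\})\geq c>0$ for small $t$. By \eqref{far}, $\tau$ is bounded below by a positive constant independent of $t$.

Hence the dilate $K'=(a/\tau)^{1/(q-p)}K$ satisfies $\mu_{K'}\to\mu_j$ in total variation as $t\to0$. Its facet normals lie in $U_{j+1}$, and $R(K')/r(K')\geq c/t$. Fix $t$ small, and approximate $K'$ by means of Lemma \ref{lem1}. This gives a non-degenerate polytope $P$ with $R(P)/r(P)>\gamma_j$, such that $\mu_{j+1}:=\mu_P$ lies in $\OO_j$ and satisfies (a) for $j+1$.

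Choose $\gamma_{j+1}>R(P)/r(P)$, and let $\mathcal V=\{K:\gamma_j<R(K)/r(K)<\gamma_{j+1}\}$. Since $P$ is non-degenerate, the proof of Theorem \ref{thm4} shows that $\mu_P\in\INT\Phi(\mathcal V)$. So $\OO_{j+1}=\OO_j\cap\INT\Phi(\mathcal V)$ has the required properties.
\end{proof}

\section{Sharpness and universal densities}\label{s5}

We first show that the solutions for a universal measure must degenerate, whatever the exponents.

\begin{lemma}\label{lem4}
If $\mu$ is universal, it has solutions $K_j=A_jL_j$ with the following properties.
\begin{enumerate}
\item[(a)] $L_j\to L\in\K$, and $V_L$ vanishes on all great subspheres.
\item[(b)] The smallest and largest singular values $r_j$ and $R_j$ of $A_j\in\GL$ satisfy $r_j/R_j\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be either the unit ball $B^n$ or the lens $(B^n+e_n/2)\cap(B^n-e_n/2)$. In both cases $V_L$ is absolutely continuous. By universality there are solutions $A_jL_j$ with $L_j\to L$.

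If $R_j/r_j$ is bounded, then along a subsequence $A_j/R_j\to A\in\GL$, and \eqref{hom} gives $\mu=c\mu_{AL}$ with $c>0$. Then $\SUPP\mu=\uS$ if $L$ is the ball, and $\SUPP\mu\neq\uS$ if $L$ is the lens. So $R_j/r_j$ is unbounded for at least one of the two bodies, and we pass to a subsequence.
\end{proof}

For such a sequence, use coordinates, depending on $j$, in which $A_jB^n$ has its axes along the coordinate axes. Put the shortest semi-axis $r_j$ along $e_1$ and the longest semi-axis $R_j$ along $e_n$. Uniformly in $j$, we have $h_{K_j}(u)\asymp|A_j^Tu|$ and $\VOL(K_j)\asymp|\det A_j|$. For $\kappa>0$, let
\[
Z_j(\kappa)=\{u\in\uS:r_j|u_1|\leq\kappa|A_j^Tu|\}.
\]
The map $u\mapsto A_j^Tu/|A_j^Tu|$ sends $Z_j(\kappa)$ onto a band $\{\xi:|\xi\cdot z_j|\leq\kappa\}$ with $z_j\in\uS$. By \eqref{cov}, property (a), and the weak convergence $V_{L_j}\to V_L$,
\begin{equation}\label{band}
\lim_{\kappa\to0}\ \limsup_{j\to\infty}\ \frac{V_{K_j}(Z_j(\kappa))}{\VOL(K_j)}=0 .
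\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(2)}]
Suppose that $\mu$ is universal, and take $K_j$ as above. Since $\mu$ is not concentrated on a great subsphere, there is $c>0$ such that $\omega_j=\{|u_n|\geq c\}$ satisfies $\mu(\omega_j)\geq c$ for all $j$. On $\omega_j$ we have $h_{K_j}\asymp R_j$, and $\omega_j\subset Z_j(r_j/(cR_j))$. By \eqref{far} and \eqref{band},
\[
c\leq\mu_{K_j}(\omega_j)\leq CR_j^{q-p-n}V_{K_j}(\omega_j)=o(1)\,R_j^{q-p-n}\VOL(K_j).
\]
Consequently,
\begin{equation}\label{blow}
R_j^{q-p-n}\VOL(K_j)\to\infty .
\end{equation}

Assume first that $p\geq0$. For a small fixed $\eta>0$, the slab $\{|x_n|\leq\eta R_j\}$ contains at most half the volume of $K_j$. So the directions in which $\rho_{K_j}>\eta R_j$ account for at least half of $\int\rho_{K_j}^n$. By \eqref{hom},
\[
cR_j^{q-n}\VOL(K_j)\leq\int_{\uS}\rho_{K_j}^q\dd v=\int_{\uS}h_{K_j}^p\dd\mu\leq CR_j^p .
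\]
This contradicts \eqref{blow}.

Assume next that $q-1\leq p<0$. Since $\rho_{K_j}\asymp r_j$ on $\{|v_1|\geq1/2\}$, \eqref{hom} gives $cr_j^q\leq\int h_{K_j}^p\dd\mu\leq Cr_j^p$. Moreover, $\VOL(K_j)\leq CR_j^{n-1}r_j$ and $q-p-1\leq0$. Hence
\[
R_j^{q-p-n}\VOL(K_j)\leq CR_j^{q-p-1}r_j\leq Cr_j^{q-p}\leq C,
\]
which again contradicts \eqref{blow}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Now $q=n$, so $\mu_K=nh_K^{-p}V_K$. We treat existence and non-existence separately.

\textbf{Existence.} For $A\in\GL$ and $\mu\in\M$, define $A\cdot\mu$ by
\[
\int\phi\dd(A\cdot\mu)=|\det A|\int\phi(A^{-T}u)\dd\mu(u)
\]
for all $\phi$ that are continuous on $\R^n\setminus\{0\}$ and homogeneous of degree $p$. This is an action by linear homeomorphisms of $\M$, and $\mu_{AK}=A\cdot\mu_K$ by \eqref{cov}. So each set $\OO(\U)$ is invariant. If a density $g$ is extended homogeneously of degree $-n-p$, then $A\cdot g$ has the density $|\det A|^2g(A^Tu)$.

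Let $X$ be the set of smooth non-negative functions on $\uS$ that vanish near the equator $\{u_n=0\}$. Fix $f_0\in X$ and a non-empty open set $\U\subset\K$. By Lemma \ref{lem3}, $\OO(\U)$ contains some $g\in X$ that also vanishes near $\pm e_n$. Let
\[
A=\lambda\DIAG(\epsilon,\dots,\epsilon,1),\qquad\lambda^{n-p}\epsilon^{n-1}=\Lambda .
\]
The total mass of $A^{-1}\cdot f_0$ is
\[
\Lambda^{-1}\int_{\uS}|(\epsilon u',u_n)|^pf_0(u)\dd u\leq C\Lambda^{-1},
\]
with $C$ independent of $\epsilon$. Fix $\Lambda$ so large that $g+A^{-1}\cdot f_0\in\OO(\U)$ for all $\epsilon\in(0,1)$. By invariance, $f_0+A\cdot g\in\OO(\U)$. Here
\[
(A\cdot g)(u)=\Lambda\,\epsilon^{-1-p}g(u',u_n/\epsilon)
\]
belongs to $X$ and is supported where $|u_n|\asymp\epsilon$. Therefore
\[
\|A\cdot g\|_{L^s}\leq C\Lambda\epsilon^{\frac1s-1-p},\qquad\|A\cdot g\|_{C^k}\leq C\Lambda\epsilon^{-1-p-k}.
\]

If $s(1+p)<1$, the first bound tends to $0$ with $\epsilon$. Since $X$ is dense in the non-negative cone of $L^s$, the densities in $\OO(\U)$ form an open dense subset of that cone. Letting $\U$ run through a countable base, we find that most elements of the cone are universal.

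If $k<-p-1$, the same argument shows that most elements of the closure of $X$ in $C^k(\uS)$ are universal. Positivity on $\{|u_n|\geq1/i\}$ is an open dense condition in this closure for each integer $i\geq1$. So most of its elements are also positive off the equator. This proves (2).

\textbf{Non-existence.} If $s(1+p)\geq1$, then $-1<p<0$ and $L^s\subset L^{s_0}$, where $s_0=1/(1+p)$. Suppose that $f\in L^{s_0}$ is universal, and take $K_j$ from Lemma \ref{lem4}. By \eqref{band}, there is $\kappa>0$ such that $\omega_j=\uS\setminus Z_j(\kappa)$ carries at least half of $V_{K_j}$ for all large $j$. Since $n\dd V_{K_j}=h_{K_j}^pf\dd u$,
\begin{equation}\label{low}
\int_{\omega_j}h_{K_j}^pf\dd u\geq\frac12\int_{\uS}h_{K_j}^pf\dd u\geq cR_j^p .
\end{equation}
On $\omega_j$ we have $|u_n|\leq r_j|u_1|/(\kappa R_j)$ and $h_{K_j}\geq cr_j|u_1|$. So the spherical measure of $\omega_j$ tends to $0$, and integrating first in $u_n$ gives $\int_{\omega_j}h_{K_j}^{-1}\dd u\leq C/R_j$. By H\"older's inequality,
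\[
\int_{\omega_j}h_{K_j}^pf\dd u\leq\Bigl(\int_{\omega_j}h_{K_j}^{-1}\dd u\Bigr)^{-p}\|f\|_{L^{s_0}(\omega_j)}=o(R_j^p).
\]
This contradicts \eqref{low}, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} K. J. B\"or\"oczky and F. Fodor, \emph{The $L_p$ dual Minkowski problem for $p>1$ and $q>0$}, J. Differential Equations 266 (2019).

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The log-Brunn-Minkowski inequality}, Adv. Math. 231 (2012).

\bibitem{CCL} H. Chen, S. Chen and Q.-R. Li, \emph{Variations of a class of Monge-Amp\`ere-type functionals and their applications}, Anal. PDE 14 (2021).

\bibitem{CL} H. Chen and Q.-R. Li, \emph{The $L_p$ dual Minkowski problem and related parabolic flows}, J. Funct. Anal. 281 (2021).

\bibitem{CLZ1} S. Chen, Q.-R. Li and G. Zhu, \emph{On the $L_p$ Monge-Amp\`ere equation}, J. Differential Equations 263 (2017).

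\bibitem{CLZ2} S. Chen, Q.-R. Li and G. Zhu, \emph{The logarithmic Minkowski problem for non-symmetric measures}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{DLL} S.-Z. Du, Y. Liu and J. Lu, \emph{Nonuniqueness and nonexistence results for the $L_p$-dual Minkowski problem with supercritical exponents}, arXiv:2104.07426.

\bibitem{HLW} Y. He, Q.-R. Li and X.-J. Wang, \emph{Multiple solutions of the $L_p$-Minkowski problem}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{HM} \emph{High multiplicity for the planar logarithmic Minkowski problem}, preprint (2026), arXiv:2612.07474.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems}, Acta Math. 216 (2016).

\bibitem{HZ} Y. Huang and Y. Zhao, \emph{On the $L_p$ dual Minkowski problem}, Adv. Math. 332 (2018).

\bibitem{JLW} H. Jian, J. Lu and X.-J. Wang, \emph{Nonuniqueness of solutions to the $L_p$-Minkowski problem}, Adv. Math. 281 (2015).

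\bibitem{Li} Q.-R. Li, \emph{Infinitely many solutions for centro-affine Minkowski problem}, Int. Math. Res. Not. (2019).

\bibitem{LLL} Q.-R. Li, J. Liu and J. Lu, \emph{Non-uniqueness of solutions to the dual $L_p$-Minkowski problem}, Int. Math. Res. Not. (2022); arXiv:1910.06879.

\bibitem{Lut} E. Lutwak, \emph{The Brunn-Minkowski-Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993).

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{$L_p$ dual curvature measures}, Adv. Math. 329 (2018).

\bibitem{Mil} E. Milman, \emph{A sharp centro-affine isospectral inequality of Szeg\H{o}-Weinberger type and the $L^p$-Minkowski problem}, J. Differential Geom. 127 (2024).

\bibitem{Mon} C. Monahan, \emph{A topological approach to the discrete dual Minkowski problem}, arXiv:2611.13375.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn-Minkowski conjecture}, preprint (2026), github.com/openai/math.

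\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{XY} G. Xiong and K.-W. Yang, \emph{The uniqueness and non-uniqueness of solutions to the even dual Minkowski problem}, arXiv:2608.01912.

\end{thebibliography}

\end{document}
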